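\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Optimal Nearly K\"ahlerian Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and statement of results}

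Fix a closed connected symplectic manifold $(X,\omega)$ of dimension $2n$ and a compatible almost-complex structure $J$, with metric $g=\omega(\cdot,J\cdot)$ and Levi-Civita connection $\nabla^g$. Unless we say otherwise, $X$ carries a Hermitian line bundle $L$ with a unitary connection of curvature $-i\omega$. On any projective space, $g^0$ and $\Omega$ denote the Fubini-Study metric and form, scaled so that the hyperplane bundle has curvature $-i\Omega$. The \emph{errors} of a sequence of smooth maps $G_k:X\to\bbC\bbP^{N_k}$ are
\[
\sigma_k=G_k^*\Omega-k\omega,\qquad h_k=G_k^*g^0-kg .
\]
For a bilinear form $b$ we write $\|b\|=\sup|b(u,v)|$, over all points of $X$ and all unit vectors.

Let $\calH_k\subset C^\infty(X,L^k)$ be spanned by the eigensections of the renormalized Laplacian $\calB_k=\nabla^*\nabla-nk$ whose eigenvalues stay bounded, \cite{GU}. Its dimension is of order $k^n$. The main theorem of Borthwick and Uribe, \cite{BU}, says that for large $k$ the Kodaira maps $F_k:X\to\bbP\calH_k^*$ are embeddings whose errors satisfy
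\begin{equation}\label{bu}
\|\sigma_k\|\le C_1,\qquad \|h_k\|\le C_2 .
\end{equation}
After division by $k$, both structures thus converge at the rate $1/k$. This extends work of Tian and Zelditch on K\"ahler manifolds, \cite{Ti,Ze}; see also \cite{SZ}. Ma and Marinescu, \cite{MM}, bounded $\sigma_k$ in every $C^\ell$ norm. The best result we know of is due to Lu, Ma and Marinescu, \cite{LMM}: for the maps $F_k$ one has $\sigma_k=O(1/k)$ in every $C^\ell$ norm. It does not address $h_k$.

Here we find the best constants in (\ref{bu}) and the least order of magnitude of $N_k$, among all maps with $[G_k^*\Omega]=k[\omega]$. Recall that a \emph{symplectic connection} is a torsion-free connection $D$ on $TX$ with $D\omega=0$. For $a\ge0$ put
\begin{equation}\label{kappa}
\kappa(a)=\inf_{D,\,\sigma}\ \max_{|u|=1}\Bigl(\tfrac14|D_uJ|^2+\sigma(u,Ju)\Bigr),
\end{equation}
where $D$ runs over the symplectic connections and $\sigma$ over the exact two-forms with $\|\sigma\|\le a$. The norms of $D_uJ$ and $\nabla^gJ$ are Hilbert-Schmidt norms.

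\begin{theorem}\label{Main}
There are constants $c_n,c_n'>0$, depending only on $n$, with the following properties.

\textup{(a)} Let $c>\kappa(0)$. For all large $k$ there is a smooth embedding $G_k:X\to\bbC\bbP^{N_k}$ such that
\begin{equation}\label{exact}
G_k^*\Omega=k\omega,\qquad G_k^*g^0=(k+c)\,g,\qquad N_k\le c_n'(\log k)^n .
\end{equation}
If $c>\kappa(a)$, the same holds with $k\omega+\sigma$ in place of $k\omega$, for a fixed exact form $\sigma$ with $\|\sigma\|\le a$.

\textup{(b)} Suppose that, for infinitely many $k$, there are smooth maps $G_k:X\to\bbC\bbP^{N_k}$ with $[G_k^*\Omega]=k[\omega]$ and $\|h_k\|\le C_2$. Then $N_k\ge c_n(\log k)^n$ for large $k$, and
\begin{equation}\label{mean}
C_2\ \ge\ \frac{1}{24\,n\Vol(X)}\int_X|\nabla^gJ|^2 .
\end{equation}
If also $\|\sigma_k\|\le C_1$, then $C_2\ge\kappa(C_1)$.
\end{theorem}

So the symplectic error can be removed, the metric can be reproduced exactly up to scale, and the dimension $k^n$ can be lowered to $(\log k)^n$ but no further. For each $C_1$, the infimum of the possible $C_2$ is $\kappa(C_1)$. This number vanishes exactly when $J$ is integrable. Otherwise, by (\ref{mean}), no maps in the right class improve the rate $1/k$ for the metric. In dimension four we will find
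\begin{equation}\label{four}
\kappa(0)=\frac{3-2\sqrt2}{8}\,\max_X|\nabla^gJ|^2 .
\end{equation}

Theorem \ref{Main} rests on a description of all possible errors. For a symmetric tensor $h$ write $h^\pm(u)=\frac12(h(u,u)\pm h(Ju,Ju))$. Define the $J$-invariant quadratic forms
\[
\delta(h,\sigma)(u)=h^+(u)-\sigma(u,Ju),\qquad q_D(u)=\tfrac18\bigl(|D_uJ|^2+|D_{Ju}J|^2\bigr).
\]
Let $\calK_p$ be the set of $J$-invariant quadratic forms on $T_pX$ that are $\ge q_D$ for some symplectic connection $D$.

\begin{theorem}\label{Errors}
In this statement $\omega$ need not be integral, and $k$ runs through any sequence tending to infinity.

\textup{(a)} Let $h$ be a smooth symmetric tensor. Let $\sigma_k\to\sigma$ in $C^\infty$, where $-i(k\omega+\sigma_k)$ is the curvature of a Hermitian line bundle $L_k$. If $\delta(h,\sigma)$ is interior to $\calK_p$ at every point $p$, then for large $k$ there is an embedding into $\bbC\bbP^{N_k}$, $N_k\le c_n'(\log k)^n$, whose errors are exactly $\sigma_k$ and $h$.

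\textup{(b)} If the errors of a sequence of smooth maps are uniformly bounded and converge weakly to $\sigma$ and $h$, then $\delta(h,\sigma)\in\calK_p$ for almost every $p$.
\end{theorem}

The embeddings above are not made of sections in $\calH_k$. Our next result concerns the maps $F_k$ themselves. With $T(u,v,w)=(\nabla^g_u\omega)(v,w)$ and $\{v_\alpha\}$ an orthonormal frame, put
\[
q_0(u)=\frac1{36}\sum_{\alpha,\beta}\bigl(T(v_\alpha,v_\beta,u)+T(v_\beta,v_\alpha,u)\bigr)^2 .
\]

\begin{theorem}\label{Kodaira}
\textup{(a)} The errors of $F_k$ satisfy $\delta(h_k,\sigma_k)=q_0+O(1/k)$ uniformly. Hence, by \cite{LMM}, $h_k^+=q_0+O(1/k)$.

\textup{(b)} Given $M$ and $\ell$, for large $k$ there are $O((\log k)^n)$ sections in $\calH_k$ that define an embedding whose errors differ from those of $F_k$ by $O(k^{-M})$ in $C^\ell$.
\end{theorem}

The form $q_0$ has the least trace in $\calK_p$, but in general not the least norm. In dimension four the $F_k$ require $C_2\ge\frac1{36}\max|\nabla^gJ|^2$, which exceeds (\ref{four}) unless $J$ is integrable. When $X$ is K\"ahler, part (b) gives Tian's theorem for holomorphic embeddings in dimension $O((\log k)^n)$.

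Borthwick and Uribe conjectured, \cite[Conjecture 1.3]{BU}, that for large $k$ every transverse hyperplane section of $F_k$ is symplectic. Theorem \ref{Kodaira} lets us decide this.

\begin{corollary}\label{Conj}
If $J$ is not integrable, then for all large $k$ some transverse hyperplane section of $F_k$ is not a symplectic submanifold. Thus the conjecture holds if and only if $J$ is integrable.
\end{corollary}

Exactly symplectic embeddings are due to Tischler and Gromov, \cite{T,Gr}. The problem of inducing a metric and a symplectic form together was studied by Gromov and by D'Ambra and Loi, \cite{DL}; our concern is how small the metric can be. Mu\~noz, Presas and Sols, \cite{MPS}, constructed asymptotically holomorphic embeddings in $\bbC\bbP^{2n+1}$, which by Theorem \ref{Main} cannot satisfy (\ref{bu}). Several of our tools are borrowed. Gaussian sections and colorings come from Donaldson, \cite{D}, and kernels like ours appear in the work of Charles, \cite{Ch}. The last step of the construction uses Tischler's idea and Nash's theorem, \cite{N}. The lower bound for $N_k$ is a quantitative form of Calabi's rigidity argument, \cite{Ca}. The number in (\ref{mean}) is that of the spectral density $\frac1{24}|\nabla^gJ|^2$ computed in \cite{MM}.

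Notation and linear algebra are collected in \S2. The embeddings are built in \S3 and the lower bounds are proved in \S4; neither section uses the Bergman kernel. Theorem \ref{Kodaira} is proved in \S5, and Corollary \ref{Conj} in \S6.

\section{Preliminaries}

\subsection{Pullbacks.}
Hermitian products are linear in the first slot, and real tensors are extended complex-linearly. Let $E\to X$ be a Hermitian line bundle with curvature $-i\rho$, and let $\mathcal V$ be a Hilbert space. A nowhere vanishing section $s$ of $E\otimes\mathcal V$ defines a map $G=[s]:X\to\bbP\mathcal V$. For complex tangent vectors put
\[
H(v,w)=\frac{\ip{\nabla_vs}{\nabla_ws}}{|s|^2}-\frac{\ip{\nabla_vs}{s}\ip{s}{\nabla_ws}}{|s|^4},
\qquad \beta=\frac{\im\ip{\nabla s}{s}}{|s|^2}.
\]
On real vectors,
\begin{equation}\label{pull}
2H=G^*g^0-iG^*\Omega,\qquad G^*\Omega=\rho+d\beta .
\end{equation}
The first formula defines the Fubini-Study structure. The second follows on applying to $s/|s|$ the identity
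\begin{equation}\label{curv}
(d\im\ip{\nabla s}{s})(u,v)=-\rho(u,v)|s|^2-2\im\ip{\nabla_us}{\nabla_vs}.
\end{equation}
If $G$ has errors $\sigma,h$ and $W=u-iJu$, then (\ref{pull}) gives
\begin{equation}\label{defect}
H(\bar W,\bar W)=\delta(h,\sigma)(u),\qquad \re H(\bar W,W)=h^-(u).
\end{equation}
In particular $\delta(h,\sigma)(u)=2|\bar\partial G(u)|^2\ge0$. We also note that for exact $\sigma$ the trace of $\sigma(\cdot,J\cdot)$ has integral zero, this integral being a multiple of $\int\sigma\wedge\omega^{n-1}$.

\subsection{Symplectic connections.}
Let $\{e_j\}$ be a local frame of $T^{1,0}X$ with $g(e_j,\bar e_l)=\delta_{jl}$. Put
\[
\nu_{jlm}=g([\bar e_j,\bar e_l],\bar e_m),\quad
\Theta_{jlm}=(D_{\bar e_j}g)(\bar e_l,\bar e_m),\quad
\Xi_{jlm}=(D_{e_j}g)(\bar e_l,\bar e_m).
\]
The $\nu_{jlm}$ are the components of the Nijenhuis tensor. Call a tensor $\Theta$ \emph{admissible} if
\begin{equation}\label{adm}
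\Theta_{jlm}=\Theta_{jml},\qquad \Theta_{jlm}-\Theta_{ljm}=-2\nu_{jlm}.
\end{equation}

\begin{lemma}\label{Alg}
\textup{(i)} The tensor $D_ug$ is $J$-anti-invariant, hence traceless, and $|D_ug|=|D_uJ|$. If $u+iJu=\sum a_j\bar e_j$, then
\[
8q_D(u)=\sum_{l,m}\Bigl|\sum_ja_j\Theta_{jlm}\Bigr|^2+\sum_{l,m}\Bigl|\sum_j\bar a_j\Xi_{jlm}\Bigr|^2 .
\]

\textup{(ii)} The tensors $\Theta$ that occur at a point are exactly the admissible ones. Any $D$ can be changed so that $\Xi=0$ without changing $\Theta$, and then $q_D(u)=\frac14|D_uJ|^2$.

\textup{(iii)} The form $q_0$ is the unique element of $\calK_p$ of least trace, and $\tr q_0=\frac1{12}|\nabla^gJ|^2$.

\textup{(iv)} The set $\calK_p$ is closed and convex. If $\delta\in\calK_p$ has norm at most $B$, then in a local frame $\delta+C_B\,d(p,p')g\in\calK_{p'}$. If $\delta$ is continuous and everywhere interior to $\calK_p$, there is a smooth $D$ with $\delta(u)>\frac14|D_uJ|^2$ for all $u\ne0$.
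\end{lemma}

\begin{proof}
We have $(D_ug)(v,w)=\omega(v,(D_uJ)w)$, and $D_uJ$ anticommutes with $J$. This gives (i), since $8q_D(u)=|D_{u+iJu}\,g|^2$.

The space $T^{0,1}X$ is isotropic for $g$ and for $\omega$. So $D\omega=0$ gives $g(D_{\bar e_j}\bar e_l,\bar e_m)=g(\bar e_l,D_{\bar e_j}\bar e_m)$, and therefore $\Theta_{jlm}=-2g(D_{\bar e_j}\bar e_l,\bar e_m)$. As $D$ has no torsion, $\Theta$ is admissible. The other symplectic connections $D'$ are given by $\omega(D'_uv-D_uv,w)=S(u,v,w)$, with $S$ real and totally symmetric. This change adds $2iS(\bar e_j,\bar e_l,\bar e_m)$ to $\Theta$ and $2iS(e_j,\bar e_l,\bar e_m)$ to $\Xi$, and these components of $S$ can be chosen independently. Two admissible tensors differ by a totally symmetric one. If $\Xi=0$ then $Dg$ has type $(3,0)+(0,3)$, so $|D_ug|=|D_{Ju}g|$. This proves (ii).

By (i), $\tr q_D=\frac14|Dg|^2=\frac12(|\Theta|^2+|\Xi|^2)$. This is least precisely when $\Xi=0$ and the total symmetrization of $\Theta$ vanishes. The tensor $T$ has type $(3,0)+(0,3)$, is skew in its last two slots, and has zero cyclic sum. The standard symplectic connection $D^0$ (see \cite{BC}), defined by
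\[
\omega(D^0_uv-\nabla^g_uv,w)=\tfrac13\bigl(T(u,v,w)+T(v,u,w)\bigr),
\]
therefore satisfies $(D^0_ug)(v,w)=\frac13(T(v,w,Ju)+T(w,v,Ju))$. So $D^0$ is a minimizer and $q_{D^0}=q_0$. Squaring the cyclic identity gives $\sum T_{\alpha\beta\gamma}T_{\beta\alpha\gamma}=\frac12|T|^2$. Hence $\tr q_0=\frac1{12}|T|^2$, which proves (iii).

Finally, $q_D(u)$ is convex in $D$, a bound on $q_D$ bounds $\Theta$, and the affine space of admissible tensors depends smoothly on $p$. This gives the first two claims of (iv). For the last, patch local choices of $D$ by a partition of unity and apply (ii).
\end{proof}

By (iv), $\kappa(0)$ is the supremum over $p$ of the least $c$ with $cg\in\calK_p$. If $n=2$, choose the frame so that the second equation in (\ref{adm}) reads $\Theta_{112}-\Theta_{211}=\mu$, $\Theta_{122}=\Theta_{212}$. Then
\[
\max_{|u|=1}q_D(u)\ge\tfrac14\max\bigl(2|\Theta_{112}|^2,|\Theta_{211}|^2\bigr),
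\]
with equality if $\Xi$ and the remaining components of $\Theta$ vanish. The minimum of the right side is $\frac14(2-\sqrt2)^2|\mu|^2$. For $D^0$ one has $(\Theta_{112},\Theta_{211})=(\mu/3,-2\mu/3)$. So $|\mu|^2=\frac14|\nabla^gJ|^2$ by (iii), and the largest eigenvalue of $q_0$ is $\frac1{36}|\nabla^gJ|^2$. This proves (\ref{four}).

\subsection{Rescaled charts.}
The \emph{rescaled chart} at $p$ is
\[
\bbC^n\ni z\longmapsto\exp_p\Bigl(k^{-1/2}\sum(z_je_j+\bar z_j\bar e_j)\Bigr),
\]
where $\exp$ is the Riemannian exponential map. In it we trivialize line bundles by radial parallel transport. The flat model for the connection, and its Bargmann kernel, are
\[
\nabla^0_j=\partial_j-\tfrac12\bar z_j,\qquad \nabla^0_{\bar j}=\bar\partial_j+\tfrac12z_j,\qquad
K(z,w)=e^{z\cdot\bar w-|z|^2/2-|w|^2/2}.
\]
Thus $\nabla^0_{\bar j}K(\cdot,w)=0$ and $|K(z,w)|=e^{-|z-w|^2/2}$.

\section{Construction of the embeddings}

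We work in the setting of Theorem \ref{Errors}(a). First we map $X$ to an infinite-dimensional projective space, then we reduce the dimension, and finally we remove what is left of the errors.

\subsection{Coherent states.}
Fix a symplectic connection $D$ and a smooth $J$-anti-invariant symmetric tensor $Q$. For $(x,y)$ near the diagonal, let $\xi\in T_xX$ be the initial velocity of the $D$-geodesic that runs from $x$ to $y$ in unit time. Let $\tau_k(x,y)$ be parallel transport in $L_k$ from $y$ to $x$ along it. With $\chi$ a cutoff equal to $1$ near the diagonal and of small support, put
\begin{equation}\label{coh}
s_k(x,y)=\Bigl(\frac k{2\pi}\Bigr)^{n/2}\chi(x,y)\,e^{-\frac14(kg+Q)_x(\xi,\xi)}\,\tau_k(x,y).
\end{equation}
We regard $x\mapsto s_k(x,\cdot)$ as a section of $L_k\otimes L^2(X,L_k^*)$.

\begin{proposition}\label{Coh}
There is a smooth $J$-anti-invariant tensor $Q_D$, independent of $Q$, such that $\beta=O(1/k)$ in $C^1$ and, uniformly for unit vectors $u$,
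\[
([s_k]^*g^0)(u,u)=k|u|^2+\sigma_k(u,Ju)+q_D(u)+(Q+Q_D)(u,u)+O(1/k).
\]
\end{proposition}

\begin{proof}
Terms containing $d\chi$ are exponentially small and will be dropped. Use $D$-normal coordinates $x$ centered at $y$. Then $\xi=-x$, the Christoffel symbols are $O(|x|)$, and $\omega$ is constant up to $O(|x|^2)$. Moreover $\nabla_v\tau_k=-i\bigl(\int_0^1t\,(k\omega+\sigma_k)_{tx}(x,v)\,dt\bigr)\tau_k$. Differentiating (\ref{coh}) in $x$ therefore gives $\nabla s_k=(k\theta+\theta')s_k$, where $\theta$ depends on neither $k$ nor $Q$, and
\begin{align*}
\theta(v)&=\tfrac12g(\xi,v-iJv)-\tfrac14(D_vg)(\xi,\xi)+O(|\xi|^3),\\
\theta'(v)&=\tfrac12(Q+i\sigma_k)(\xi,v)+O(|\xi|^2).
\end{align*}
All tensors here are evaluated at $x$. For $W=u-iJu$ we get
\begin{equation}\label{theta}
\theta(\bar W)=-\tfrac14(D_{\bar W}g)(\xi,\xi)+O(|\xi|^3),\qquad \theta(W)=g(\xi,W)+O(|\xi|^2).
\end{equation}

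Fix $x$, and let $\bbE$ denote the mean for the probability measure proportional to $|s_k(x,y)|^2dy$. Since $\omega^n$ is $D$-parallel, $dy=(1+O(|\xi|^2))\,d\xi$. Let $Z$ be a standard Gaussian vector in $T_xX$, with expectation $\mathbf E$. Suppose that $\varphi(x,\xi)$ vanishes to order at least $2r-1$ at $\xi=0$, and let $\varphi_{2r}$ be its Taylor term of degree $2r$. Substituting $\xi=Z/\sqrt k$ and discarding odd terms gives
\begin{equation}\label{laplace}
\bbE\varphi=k^{-r}\,\mathbf E\,\varphi_{2r}(Z)+O(k^{-r-1}),
\end{equation}
and this may be differentiated in $x$. In the same way $|s_k(x)|^2=1+O(1/k)$.

Since $D_vg$ is traceless, (\ref{laplace}) shows that $\vartheta=k\theta+\theta'$ has $\bbE\vartheta=O(1/k)$ in $C^1$. So $\beta=\im\bbE\vartheta=O(1/k)$ in $C^1$, and $H(v,w)=\bbE\,\vartheta(v)\overline{\vartheta(w)}+O(k^{-2})$. For $B$ real, symmetric and traceless, $\mathbf E\,B(Z,Z)^2=2|B|^2$. Hence (\ref{theta}) and (\ref{laplace}) give
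\[
H(\bar W,\bar W)=\tfrac1{16}\mathbf E\,|(D_{\bar W}g)(Z,Z)|^2+O(1/k)=q_D(u)+O(1/k).
\]
Only two terms of $H(\bar W,W)$ are not $O(1/k)$. The first is $k^2\bbE\,\theta(\bar W)\overline{\theta(W)}$. By (\ref{laplace}) with $r=2$ it is within $O(1/k)$ of a limit independent of $Q$. The real part of that limit is a $J$-anti-invariant quadratic form in $u$, which we call $Q_D$. The second is
\[
k\,\bbE\,\theta'(\bar W)\overline{\theta(W)}=\tfrac12Q(\bar W,\bar W)+O(1/k),
\]
whose real part is $Q(u,u)+O(1/k)$. Now apply (\ref{pull}) and (\ref{defect}).
\end{proof}

\subsection{Reducing the dimension.}
Put $r_k=(\log k/k)^{1/2}$.

\begin{definition}
A sequence of smooth kernels $s_k$, sections of $L_k\boxtimes L_k^*$, has \emph{Gaussian type} if $\|s_k(x,\cdot)\|_{L^2}$ is bounded below by a positive constant and the following holds. For all $M,\ell$ there are $A,d$, depending only on $n,M,\ell$, such that uniformly, and with $\ell$ covariant derivatives in $x$:
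\begin{enumerate}
\item[(G1)] $s_k(x,y)=O(k^{-M})$ when $d(x,y)\ge Ar_k$;
\item[(G2)] in the rescaled chart at any $p$, and within distance $(A+1)r_k$ of $p$, one has $s_k=\calP(z,w)K(z,w)+O(k^{-M})$, where $\calP$ is a polynomial in $z,\bar z,w,\bar w$ of degree at most $d$ with coefficients $O(k^n)$.
\end{enumerate}
\end{definition}

Passing between covariant and coordinate derivatives costs at most a factor $O(k^\ell)$, which is harmless because $M$ is arbitrary.

The kernels (\ref{coh}) have Gaussian type. Condition (G1) holds because their derivatives are $O(k^{n+\ell}e^{-kd(x,y)^2/8})$. For (G2), write $s_k=(k/2\pi)^{n/2}e^{k\phi+\phi_k'}$ near $(p,p)$. In unscaled coordinates $\phi$ and $\phi'_k$ are bounded in $C^\infty$, and $\phi_k'(p,p)=0$. The two-jet of $k\phi$ at $(p,p)$ is $\log K$. Thus $k\phi+\phi'_k-\log K=O(k^{-1/2}(1+|z|+|w|)^3)$, and Taylor expansion in $k^{-1/2}$ gives (G2).

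\begin{lemma}\label{Compress}
Let $s_k$ have Gaussian type, and fix $M,\ell$. For large $k$ there is a bounded linear map $U_k:L^2(X,L_k^*)\to\bbC^N$, with $N\le C(n,M,\ell)(\log k)^n$, such that $U_ks_k$ vanishes nowhere and the tensors $H,\beta$ of $U_ks_k$ and of $s_k$ differ by $O(k^{-M})$ in $C^\ell$.
\end{lemma}

\begin{proof}
Take $A,d$ for the pair $(M',\ell+1)$, where $M'$ is large in terms of $n,M,\ell$. Choose a maximal $r_k$-separated set $\{p_i\}$, and a Borel partition $X=\bigsqcup X_i$ with $X_i$ within distance $r_k$ of $p_i$. In the chart at $p_i$, let $V_i\subset L^2(X_i)$ be spanned by the functions
\[
w^\mu\bar w^{\mu'}e^{-|w|^2/2},\qquad |\mu|\le d,\quad |\mu'|\le d+m,
\]
where $m=\lceil C'\log k\rceil$. Only the degree in $\bar w$ grows with $k$, so $\dim V_i\le C(\log k)^n$.

In (G2) we have $|z|,|w|\le(A+1)\sqrt{\log k}$. If $C'$ is large in terms of $n,A,M',\ell$, replacing $e^{z\cdot\bar w}$ by its Taylor polynomial of degree $m$ makes an error $O(k^{-M'})$, derivatives included. Together with (G1), this shows that for $j\le\ell+1$ the components of $\nabla^js_k(x)$ lie within $O(k^{-M'})$ of
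\[
V(x)=\bigoplus_{d(x,p_i)\le(A+1)r_k}V_i\ \subset L^2(X,L_k^*).
\]
Their norms are $O(k^{n+\ell+2})$.

Color the $p_i$ so that points of the same color are more than $2(A+1)r_k$ apart. For large $k$ the greedy algorithm needs a number of colors depending only on $n$ and $A$. Let $\bbC^N$ be an orthogonal sum of one block for each color, each of dimension $\max_i\dim V_i$. On $L^2(X_i)$ let $U_k$ be the orthogonal projection onto $V_i$, followed by an isometry into the block of the color of $p_i$. Then $\|U_k\|\le k^n$, and $U_k$ is isometric on every $V(x)$. So for $j,j'\le\ell+1$,
\[
\ip{U_k\nabla^js_k}{U_k\nabla^{j'}s_k}=\ip{\nabla^js_k}{\nabla^{j'}s_k}+O(k^{-M'+3n+\ell+2}).
\]
The derivatives of $H$ and $\beta$ up to order $\ell$ are polynomials in these products and in $|s_k|^{-2}$. The lemma follows.
\end{proof}

\subsection{Removing the errors.}

\begin{proof}[Proof of Theorem \ref{Errors}(a)]
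By Lemma \ref{Alg}(iv), choose $D$ with $\delta(h,\sigma)>q_D$, and put $Q=h^--Q_D$. Proposition \ref{Coh} and Lemma \ref{Compress}, with $M=\ell=1$, give maps $G_k'=[U_ks_k]$ such that
\[
G_k'^*\Omega=k\omega+\sigma_k+d\beta_k,\qquad \|\beta_k\|_{C^1}=O(1/k),
\]
and such that $kg+h-G_k'^*g^0$ converges uniformly to $\delta(h,\sigma)-q_D>0$.

Fix an embedding $(x_1,\dots,x_{4n}):X\to\bbR^{4n}$, and write $-\beta_k=\sum y_j\,dx_j$ with smooth functions $y_j$ that are $O(1/k)$ in $C^1$. The map $(k^{1/2}y_j,\,k^{-1/2}x_j)_j$ to $\bbR^{8n}$ is $O(k^{-1/2})$ in $C^1$, and it pulls the standard symplectic form back to $-d\beta_k$. Composing with a fixed Darboux chart, we get $G_k'':X\to\bbC\bbP^{4n}$ with $G_k''^*\Omega=-d\beta_k$ and $G_k''^*g^0=O(1/k)$.

For large $k$, the tensor $\gamma_k=kg+h-G_k'^*g^0-G_k''^*g^0$ is a smooth Riemannian metric. By Nash's theorem, \cite[Theorem 2]{N}, $(X,\gamma_k)$ has a smooth isometric embedding in an arbitrarily small ball of $\bbR^m$, where $m=n(6n+11)$. The torus $\{|z_0|=\dots=|z_m|\}\subset\bbC\bbP^m$ is flat and Lagrangian. So there is an embedding $G_k''':X\to\bbC\bbP^m$ with $G_k'''^*g^0=\gamma_k$ and $G_k'''^*\Omega=0$.

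Let $G_k$ be the composition of $(G_k',G_k'',G_k''')$ with the Segre embedding, which is holomorphic and isometric. The pullbacks add, so $G_k$ has the required errors. It is an embedding because $G_k'''$ is one. The last two factors multiply the dimension by a constant depending only on $n$.
\end{proof}

Theorem \ref{Main}(a) is the case $h=cg$ and $\sigma_k=\sigma$, where $(D,\sigma)$ makes the maximum in (\ref{kappa}) smaller than $c$.

\section{The lower bounds}

Let $G_k:X\to\bbC\bbP^{N_k}$ be smooth maps, and put $\delta_k=\delta(h_k,\sigma_k)$. We assume that
\begin{equation}\label{hyp}
G_k^*g^0\le Ckg,\qquad \int_X\tr\delta_k\le C,\qquad \int_X|\sigma_k|^2\le Ck .
\end{equation}
These conditions hold if the errors are bounded. Nothing is assumed about second derivatives of $G_k$.

\begin{proposition}\label{Lower}
Under \textup{(\ref{hyp})}:
\begin{enumerate}
\item[(a)] $N_k\ge c_n(\log k)^n$ for large $k$;
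\item[(b)] $\liminf\int_X\tr\delta_k\ge\frac1{12}\int_X|\nabla^gJ|^2$;
\item[(c)] if the $\delta_k$ are uniformly bounded and converge weakly to $\delta$, then $\delta\in\calK_p$ for almost every $p$.
\end{enumerate}
\end{proposition}

Part (c) implies Theorem \ref{Errors}(b).

Write $G_k=[s]$, where $s$ is the tautological unit section of $G_k^*\mathcal O(1)\otimes\bbC^{N_k+1}$. Use the unitary connection for which $\ip{\nabla s}{s}=0$. Its curvature is $-iG_k^*\Omega$, and $H(v,w)=\ip{\nabla_vs}{\nabla_ws}$. Put $b_j=\nabla_{\bar e_j}s$. By (\ref{defect}), $|\sum a_jb_j|^2=\delta_k(u)$ when $u+iJu=\sum a_j\bar e_j$. The first condition in (\ref{hyp}) gives $|\nabla s|\le C\sqrt k$, and so
\begin{equation}\label{zerotwo}
|\sigma_k(\bar e_j,\bar e_l)|=|H(\bar e_j,e_l)-H(\bar e_l,e_j)|\le C\sqrt k\,|b| .
\end{equation}

\subsection{Holomorphic approximation.}
Put $\lambda=\log k$, and consider the ball $|z|\le\lambda$ in the rescaled chart at $p$. Extend the frame $e_j$ from $p$ by radial parallel transport for a fixed Hermitian connection on $T^{1,0}X$. In the chart, $s$ becomes a function $f$ with $|f|=1$, and $\nabla=\nabla^0-i\alpha$ for a real one-form $\alpha$. The form $d\alpha$ is bounded, and
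\begin{gather*}
|d\alpha|\le C\bigl(k^{-1/2}|z|+k^{-1}|\sigma_k|\bigr),\qquad
|\alpha(z)|\le|z|\int_0^1|d\alpha(tz)|\,dt,\\
|df|\le C(1+|z|),\qquad
|\nabla^0_{\bar j}f|\le C|\alpha|+Ck^{-1/2}(|z|+|b|).
\end{gather*}
Put
\[
\mathcal E(p)=\int_{|z|\le\lambda}\Bigl(|\alpha|^2+\sum_j|\nabla^0_{\bar j}f|^2\Bigr)dz .
\]
The geodesic flow preserves Liouville measure. So averaging a function over the spheres of a fixed radius in the tangent spaces, by means of $\exp_p$, does not change its integral over $X$. With (\ref{hyp}), this gives $\int_X\mathcal E=O(k^{-1}\lambda^{2n+4})$. Call $p$ \emph{good} if $\mathcal E(p)\le k^{-1/2}$. The set of points that are not good has measure tending to zero.

At a good point define the $\bbC^{N_k+1}$-valued function
\[
t(z)=\pi^{-n}\int_{|w|\le\lambda}K(z,w)f(w)\,dw .
\]
Then $\nabla^0_{\bar j}t=0$ and $|t|\le2^n$. Each iterated $\nabla^0$-derivative of $t$ is bounded by a constant depending only on $n$ and its order.

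\begin{lemma}\label{Gram}
Let $\eta=1/(5n+5)$. For large $k$, at every good point,
\begin{align}
|t(z)-f(z)|&\le k^{-\eta} &&(|z|\le\lambda/2),\label{tf}\\
|\ip{t(z)}{t(w)}-K(z,w)|&\le Ck^{-\eta/3}e^{2|z-w|^2} &&(|z|,|w|\le\lambda/6).\label{gram}
\end{align}
\end{lemma}

\begin{proof}
Fix $|z|\le\lambda/2$ and put $v(w)=f(w)/K(w,z)$. Then
\[
v(z)=f(z),\qquad K(z,w)f(w)=e^{-|w-z|^2}v(w),\qquad |\bar\partial v|=e^{|w-z|^2/2}\,\varepsilon(w),
\]
where $\varepsilon^2=\sum|\nabla^0_{\bar j}f|^2$. Let $\mathcal M_r$ denote the mean over the sphere of radius $r$ about $z$. The Cauchy-Pompeiu formula on the complex lines through $z$ gives, for $r\le\lambda/2$,
\[
|\mathcal M_rv-f(z)|\le2e^{r^2/2}\int_0^r\mathcal M_{r'}\varepsilon\,dr' .
\]
By Minkowski's inequality, the right side has norm at most $2re^{r^2/2}k^{-1/4}$ in $L^2(|z|\le\lambda/2)$. Integrate against $\pi^{-n}e^{-r^2}$ in polar coordinates. The region $r>\lambda/2$ contributes $O(k^{-\infty})$, so $\int_{|z|\le\lambda/2}|t-f|^2\le Ck^{-1/2}$. Since $t-f$ has Lipschitz constant $O(\lambda)$, its supremum $S$ on this ball satisfies $S^{2n+2}\lambda^{-2n}\le Ck^{-1/2}$. This proves (\ref{tf}).

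The function $\psi(z,\bar w)=\ip{t(z)}{t(w)}/K(z,w)$ is entire in $(z,\bar w)$ and is bounded by $4^ne^{|z-w|^2/2}$. By (\ref{tf}), $|\psi(z,\bar z)-1|\le3k^{-\eta}$ for $|z|\le\lambda/2$. Given $|z|,|w|\le\lambda/6$, put $x=(z+w)/2$ and $y=(z-w)/2i$, and consider
\[
\zeta\longmapsto\psi(x+\zeta y,\ \bar x+\zeta\bar y)-1
\]
on the half-disc $|\zeta|\le2$, $\im\zeta\ge0$. This holomorphic function is bounded by $3k^{-\eta}$ on the diameter and by $Ce^{2|z-w|^2}$ everywhere. Its value at $i$ is $\psi(z,\bar w)-1$. The harmonic measure of the diameter at $i$ is $1-\frac4\pi\arctan\frac12>\frac13$. The two-constants theorem now gives (\ref{gram}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Lower}(a)]
Fix a lattice $\Gamma\subset\bbC^n$ so sparse that $\sum_{z\in\Gamma\setminus0}e^{-|z|^2/2}\le\frac12$. The number of its points with $|z|^2\le\eta\log k/48$ is comparable to $(\log k)^n$, with constants depending only on $n$. For two such points the right side of (\ref{gram}) is $O(k^{-\eta/6})$. So for large $k$ the Gram matrix of the corresponding vectors $t(z)\in\bbC^{N_k+1}$ is strictly diagonally dominant, and these vectors are linearly independent.
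\end{proof}

\subsection{The Nijenhuis tensor.}
By the Cauchy estimates, (\ref{gram}) may be differentiated on any fixed ball. Hence, locally uniformly in $z$ and uniformly over good points,
\begin{equation}\label{ortho}
\begin{gathered}
\ip{t}{\nabla^0_mt}\to0,\qquad \ip{\nabla^0_lt}{\nabla^0_mt}\to\delta_{lm},\\
\ip{\nabla^0_l\nabla^0_mt}{\nabla^0_{l'}\nabla^0_{m'}t}\to\delta_{ll'}\delta_{mm'}+\delta_{lm'}\delta_{ml'} .
\end{gathered}
\end{equation}
Fix a smooth radial probability density $\chi$ supported in the unit ball of $\bbC^n$. For $R\ge1$ put $\chi_R(z)=R^{-2n}\chi(z/R)$, and define
\[
\bar\delta_k(u)=\int\chi_R\Bigl|\sum a_jb_j\Bigr|^2dz,\qquad \Lambda^2=R^{-2n}\int_{|z|\le R}|b|^2dz,
\]
where $u\in T_pX$ and $u+iJu=\sum a_j\bar e_j$. Thus $\bar\delta_k$ is a local average of $\delta_k$.

\begin{lemma}\label{Nij}
At every good point, $\bar\delta_k+(C/R+o(1))(1+\Lambda^2)\,g\in\calK_p$. Here $C$ is independent of $R$, and $o(1)\to0$ uniformly in $p$ as $k\to\infty$ with $R$ fixed.
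\end{lemma}

\begin{proof}
Call a quantity negligible if it is $o(1)(1+\Lambda)$. Put
\[
B_{jlm}=\int\chi_R\,\ip{b_j}{\nabla^0_l\nabla^0_mt}\,dz .
\]
This tensor is symmetric in $l,m$, and $|B|\le C\Lambda$. The definition of curvature gives
\begin{equation}\label{comm}
\nabla_{\bar e_j}b_l-\nabla_{\bar e_l}b_j=\nabla_{[\bar e_j,\bar e_l]}s-i\sigma_k(\bar e_j,\bar e_l)\,s .
\end{equation}
Multiply (\ref{comm}) by $k^{-1/2}$, pair it with $\chi_R\nabla^0_mt$, and integrate over $z$. On the ball $|z|\le R$, the operator $k^{-1/2}\nabla_{\bar e_j}-\nabla^0_{\bar j}$ is the sum of a vector field that is $o(1)$ in $C^1$ and a function that is $o(1)$ in $L^2$. The same is true for $e_j$.

On the left we integrate by parts. Derivatives of $\chi_R$ contribute $O(\Lambda/R)$, so we obtain $B_{jlm}-B_{ljm}+O(\Lambda/R)$ plus a negligible term.

On the right, $[\bar e_j,\bar e_l]$ is $\sum_r\nu_{jlr}e_r$ plus a bounded vector of type $(0,1)$. The latter contributes $O(k^{-1/2}\Lambda)$. The former contributes
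\[
\sum_r\nu_{jlr}(p)\int\chi_R\ip{\nabla^0_rf}{\nabla^0_mt}\,dz+o(1).
\]
Here we may replace $f$ by $t$, by (\ref{tf}) and an integration by parts. The result is $\nu_{jlm}(p)+o(1)$, by (\ref{ortho}). The last term of (\ref{comm}) is negligible by (\ref{zerotwo}), because $\ip{f}{\nabla^0_mt}\to0$ uniformly on the ball.

So $-2B$ satisfies the linear equations (\ref{adm}) up to $O(\Lambda/R)$ and a negligible term. It therefore differs from an admissible tensor $\Theta$ by an error of the same kind. By (\ref{ortho}) and Bessel's inequality, every vector $v$ satisfies
\[
\tfrac12\sum_{l,m}|\ip{v}{\nabla^0_l\nabla^0_mt}|^2\le(1+o(1))|v|^2 .
\]
Apply this to $v=\sum a_jb_j$, and use Jensen's inequality. For $|u|=1$ we obtain
\begin{align*}
\bar\delta_k(u)&\ge(1-o(1))\,\tfrac12\sum_{l,m}\Bigl|\sum_ja_jB_{jlm}\Bigr|^2\\
&\ge\tfrac18\sum_{l,m}\Bigl|\sum_ja_j\Theta_{jlm}\Bigr|^2-(C/R+o(1))(1+\Lambda^2).
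\end{align*}
Lemma \ref{Alg}(i) and (ii) finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Lower}(b) and (c)]
By invariance of Liouville measure, $\int_X\tr\bar\delta_k=\int_X\tr\delta_k$ and $\int_X\Lambda^2\le C$. Take traces in Lemma \ref{Nij}, use Lemma \ref{Alg}(iii), and integrate over the good points. At the other points $\tr\bar\delta_k\ge0$. Letting $k\to\infty$ and then $R\to\infty$ gives (b).

In case (c), $\Lambda$ is bounded independently of $k$ and $R$. For fixed $R$ the averaging radius tends to zero, so $\bar\delta_k$ also converges weakly to $\delta$. This remains true if we replace $\bar\delta_k$ by $q_0$ at the points that are not good. The $L^2$ sections with values in $\calK_p$ form a closed convex set, which is therefore weakly closed. Hence $\delta+(C/R)g\in\calK_p$ almost everywhere, for every $R$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}(b).}
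Since $\sigma_k$ is exact,
\[
\int_X\tr\delta_k=\int_X\tr h_k\le2nC_2\Vol(X).
\]
As $\delta_k\ge0$, it follows that $\sigma_k(u,Ju)=h_k^+(u)-\delta_k(u)$ is bounded in $L^1$. It is also $O(k)$ pointwise, so the $(1,1)$ part of $\sigma_k$ has squared $L^2$ norm $O(k)$. By (\ref{zerotwo}) the same holds for the rest of $\sigma_k$. Thus (\ref{hyp}) is satisfied, and Proposition \ref{Lower} gives the bound on $N_k$ and (\ref{mean}).

Now suppose also that $\|\sigma_k\|\le C_1$, and pass to weak limits $h,\sigma$ along a subsequence. Then $\sigma$ is exact as a current. Almost everywhere, $\sigma$ has norm at most $C_1$, $h^+\le C_2g$, and so by Proposition \ref{Lower}(c)
\[
C_2|u|^2-\sigma(u,Ju)\ \in\ \calK_p .
\]
It remains to smooth $\sigma$. Choose vector fields $Y_1,\dots,Y_m$ that span $TX$, and let $\varphi_y$ be the time-one flow of $\sum y_iY_i$. Let $\sigma^\epsilon$ be the average of $\varphi_y^*\sigma$ against a smooth probability density supported in $|y|\le\epsilon$. This form is exact, and it is smooth because $y\mapsto\varphi_y(x)$ is a submersion for small $y$. We have $\|\sigma^\epsilon\|\le C_1(1+O(\epsilon))$, so after multiplying by $1-O(\epsilon)$ we may assume $\|\sigma^\epsilon\|\le C_1$. By the convexity and continuity in Lemma \ref{Alg}(iv), the form $(C_2+C\epsilon)|u|^2-\sigma^\epsilon(u,Ju)$ is interior to $\calK_p$ everywhere, for a suitable constant $C$. The last part of that lemma gives $\kappa(C_1)\le C_2+C\epsilon$. Let $\epsilon\to0$. \qed

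\section{The Kodaira maps}

Let $\Pi_k$ be the kernel of the orthogonal projection onto $\calH_k$. Then $F_k=[s_k]$ with $s_k(x)=\Pi_k(x,\cdot)$, and $\ip{s_k(x)}{s_k(y)}=\Pi_k(x,y)$. We quote two results, converted to our normalization.

The first is the expansion of Ma and Marinescu, \cite{MM}, in the off-diagonal form due to Kordyukov, \cite[Theorem 1]{K}. Away from the diagonal, $\Pi_k$ and its derivatives are $O(k^{-\infty})$. There is $\epsilon>0$ such that in the rescaled charts, for $|z|,|w|\le\epsilon\sqrt k$ and every $j$,
\begin{multline}\label{expansion}
\Bigl(\frac{2\pi}k\Bigr)^n\Pi_k=\sum_{r=0}^jk^{-r/2}\calP_r(z,w)K(z,w)\\
+O\bigl(k^{-(j+1)/2}(1+|z|+|w|)^{m}e^{-c|z-w|}\bigr)+O(k^{-\infty}).
\end{multline}
This holds uniformly in $p$ and with any fixed number of derivatives in $z,w$, for suitable $m$ and $c>0$. Here $\calP_0=1$, and $\calP_r$ is a polynomial of degree at most $3r$ with the parity of $r$. (We have absorbed the Taylor series of the volume density into the $\calP_r$.)

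The second is the spectral density, \cite[Theorems 0.1 and 0.2]{MM}:
\begin{equation}\label{density}
\Bigl(\frac{2\pi}k\Bigr)^n\tr\bigl(\calB_k|_{\calH_k}\bigr)\longrightarrow\frac1{24}\int_X|\nabla^gJ|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Kodaira}]
(a) At the center of a chart, $H$ is $k$ times the mixed second derivative of $\log\Pi_k(z,w)$ at the origin. By parity, the odd powers of $k^{-1/2}$ in (\ref{expansion}) do not contribute. So the errors of $F_k$ converge uniformly at the rate $1/k$. Write $\delta_k=\delta+O(1/k)$, with $\delta$ continuous. By Theorem \ref{Errors}(b), $\delta\in\calK_p$ almost everywhere.

Let $\{v_\alpha\}$ be a real orthonormal frame. For any section $\psi$ of $L^k$, (\ref{curv}) gives
\[
\int_X\sum_\alpha|\nabla_{v_\alpha+iJv_\alpha}\psi|^2=2\ip{\calB_k\psi}{\psi}.
\]
Also $\delta_k(u)\le|\nabla_{u+iJu}s_k|^2/|s_k|^2$ and $|s_k|^2=(k/2\pi)^n(1+O(1/k))$. Summing over an orthonormal basis of $\calH_k$ and using (\ref{density}), we get $\int\tr\delta\le\frac1{12}\int|\nabla^gJ|^2$. Lemma \ref{Alg}(iii) forces $\delta=q_0$.

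(b) The kernels $\Pi_k$ have Gaussian type. Indeed, (G2) is (\ref{expansion}) with $j$ large, and (G1) follows from the case $w=0$. Apply Lemma \ref{Compress}. The components of $U_ks_k$ are linear functionals of $\Pi_k(x,\cdot)$, so they belong to $\calH_k$. The map $[U_ks_k]$ has the required errors, and in particular it is an immersion for large $k$.

To make it injective, recall that $F_k$ is an embedding. The complex lines through pairs of points of $F_k(X)$ sweep out a set of real dimension at most $4n+2$. So a generic linear projection of $F_k(X)$ to $\bbC\bbP^{2n+1}$ is well defined and injective. Append its $2n+2$ components to $U_ks_k$, multiplied by a nonzero constant so small that the estimates are unaffected.
\end{proof}

\section{Transverse hyperplane sections}

\begin{proof}[Proof of Corollary \ref{Conj}]
If $J$ is integrable, then $F_k$ is holomorphic and its transverse hyperplane sections are complex submanifolds. Otherwise $n\ge2$ and $q_0\ne0$ at some point $p$. It is enough to show that every sequence of values of $k$ has a subsequence along which the conclusion holds.

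In the rescaled chart at $p$ put $S(z)=s_k(z)/|s_k(p)|$. By (\ref{expansion}), $\ip{S(z)}{S(w)}\to K(z,w)$ with all derivatives, locally uniformly. So the derivatives of $S$ are locally bounded. At the origin, the vectors $S$, $\partial_jS$ and $\partial_j\partial_lS$ $(j\le l)$ are asymptotically orthogonal, with norms bounded below, while $\bar\partial_j\bar\partial_lS$ and $\partial_j\bar\partial_lS+\frac12\delta_{jl}S$ tend to zero. Let $\varpi$ be the orthogonal projection whose kernel is spanned by $S(0)$ and the $\partial_jS(0)$. Taylor's formula gives, in $C^2$ on bounded sets of $\zeta$,
\[
k\,\varpi S(k^{-1/2}\zeta)=\sum_j\bar\zeta_j\,\varpi\nabla_{\bar e_j}S(0)+\tfrac12\sum_{j,l}\zeta_j\zeta_l\,\partial_j\partial_lS(0)+o(1).
\]
We have $H(\bar e_j,e_l)=O(1)$ and $H(e_j,e_l)=k\delta_{jl}+O(1)$. Hence Theorem \ref{Kodaira}(a) gives $|\varpi\nabla_{u+iJu}S(0)|^2\to q_0(u)$.

Pair the Taylor formula with a bounded sequence of vectors and pass to a subsequence. We obtain sections in $\calH_k$ whose local expressions converge in $C^2$, on bounded sets, to
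\[
\phi(\zeta)=P(\zeta)+\ell(\bar\zeta),
\]
with $P$ quadratic and $\ell$ linear. One choice of vectors makes $P$ nondegenerate, and another makes $\ell\ne0$. A generic linear combination of the two does both.

At a transverse zero of a complex function, the zero set is symplectic exactly when the Poisson bracket of the real and imaginary parts is nonzero. In the coordinates $\zeta$, the forms $k^2\omega$ converge smoothly to the standard form. For this form the bracket of $\phi$ is a nonzero multiple of $|\partial P|^2-|\ell|^2$, which vanishes transversely along an ellipsoid $\Sigma$.

There is $\zeta\in\Sigma$ with $|P(\zeta)|\ne|\ell(\bar\zeta)|$. Otherwise, by homogeneity, $|P(\zeta)|\,|\ell|=|\ell(\bar\zeta)|\,|\partial P(\zeta)|$ for all $\zeta$, and the nondegenerate quadric $\{P=0\}$ would be a hyperplane. Along the circle $e^{i\theta}\zeta\subset\Sigma$, the function $\phi$ has winding number $2$ or $-1$.

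Now let $k$ be large, and let $\phi'$ be close to $\phi$ in $C^2$ near $\Sigma$. The bracket of $\phi'$ with respect to $k^2\omega$ vanishes on a sphere $\Sigma'$ close to $\Sigma$, and $\phi'$ has nonzero winding number along a loop in $\Sigma'$. Since $\Sigma'$ is simply connected, $\phi'$ has a zero on it. This applies to a nonempty open set of sections in $\calH_k$. As $\calH_k$ has no base points, Sard's theorem shows that one of these sections is transverse to zero on all of $X$. Its zero set is not symplectic.
\end{proof}

\bigskip\noindent
{\bf Final remarks.}
The strict inequality $c>\kappa(0)$ in Theorem \ref{Main} cannot be dropped in general. For a flat K\"ahler torus $\kappa(0)=0$, and (\ref{exact}) with $c=0$ would give a holomorphic isometric immersion in some $\bbC\bbP^N$, which is excluded by \cite{Ca}. We have not determined the best constants $c_n,c_n'$. Nor have we determined the best $C_2$ when $\sigma_k$ is allowed to be unbounded; it lies between the right side of (\ref{mean}) and $\inf_a\kappa(a)$.

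\begin{thebibliography}{LMM}

\bibitem[BC]{BC} P. Bieliavsky, M. Cahen, S. Gutt, J. Rawnsley and L. Schwachh\"ofer, \emph{Symplectic connections}, Int. J. Geom. Methods Mod. Phys. {\bf 3} (2006), 375--420.

\bibitem[BU]{BU} D. Borthwick and A. Uribe, \emph{Nearly K\"ahlerian embeddings of symplectic manifolds}, Asian J. Math. {\bf 4} (2000), 599--620; arXiv:math/9812041.

\bibitem[Ca]{Ca} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. {\bf 58} (1953), 1--23.

\bibitem[Ch]{Ch} L. Charles, \emph{Quantization of compact symplectic manifolds}, J. Geom. Anal. {\bf 26} (2016), 2664--2710.

\bibitem[DL]{DL} G. D'Ambra and A. Loi, \emph{A symplectic version of Nash $C^1$-isometric embedding theorem}, Differential Geom. Appl. {\bf 16} (2002), 167--179.

\bibitem[D]{D} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. {\bf 44} (1996), 666--705.

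\bibitem[Gr]{Gr} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem[GU]{GU} V. Guillemin and A. Uribe, \emph{The Laplace operator on the $n$-th tensor power of a line bundle: eigenvalues which are uniformly bounded in $n$}, Asymptotic Anal. {\bf 1} (1988), 105--113.

\bibitem[K]{K} Yu. A. Kordyukov, \emph{On asymptotic expansions of generalized Bergman kernels on symplectic manifolds}, St. Petersburg Math. J. {\bf 30} (2019), 267--283; arXiv:1703.04107.

\bibitem[LMM]{LMM} W. Lu, X. Ma and G. Marinescu, \emph{Optimal convergence speed of Bergman metrics on symplectic manifolds}, J. Symplectic Geom. {\bf 18} (2020), 1091--1126; arXiv:1702.00974.

\bibitem[MM]{MM} X. Ma and G. Marinescu, \emph{Generalized Bergman kernels on symplectic manifolds}, Adv. Math. {\bf 217} (2008), 1756--1815; arXiv:math/0411559.

\bibitem[MPS]{MPS} V. Mu\~noz, F. Presas and I. Sols, \emph{Almost holomorphic embeddings in Grassmannians with applications to singular symplectic submanifolds}, J. Reine Angew. Math. {\bf 547} (2002), 149--189.

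\bibitem[N]{N} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. {\bf 63} (1956), 20--63.

\bibitem[SZ]{SZ} B. Shiffman and S. Zelditch, \emph{Asymptotics of almost holomorphic sections of ample line bundles on symplectic manifolds}, J. Reine Angew. Math. {\bf 544} (2002), 181--222.

\bibitem[Ti]{Ti} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. {\bf 32} (1990), 99--130.

\bibitem[T]{T} D. Tischler, \emph{Closed 2-forms and an embedding theorem for symplectic manifolds}, J. Differential Geom. {\bf 12} (1977), 229--235.

\bibitem[Ze]{Ze} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math. Res. Notices (1998), no. 6, 317--331.

\end{thebibliography}

\end{document}
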